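\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bW}{\mathbf W}

\begin{document}
\title[Triangular stochastic recurrence equations]{A short proof of the tail asymptotics for bivariate triangular stochastic recurrence equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damek and Matsui found the tails of the stationary solution $(W_1,W_2)$ of a stochastic recurrence equation with $2\times2$ triangular matrices. In their main case the diagonal entries have a common Kesten index $\alpha$, and the tail of $W_1$ has order $x^{-\alpha}(\log x)^\beta$ with $\beta=1$, $\alpha$ or $\alpha/2$. We give a short proof, with the same constants and under slightly weaker assumptions. The recursion is iterated a number of times proportional to $\log x$, and the resulting identity contracts the error in the asymptotics.

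\smallskip
\noindent{\it Key words.} Stochastic recurrence equation, triangular matrix, Kesten--Goldie theorem, regular variation.
\end{abstract}
\maketitle

\section{Introduction}
Let $(\bA_t,\bB_t)$ be i.i.d.\ pairs, each consisting of a matrix and a vector. Our subject is the stationary solution $\bW$ of the stochastic recurrence equation (SRE)
\begin{equation}\label{sre}
\bW_t=\bA_t\bW_{t-1}+\bB_t,\qquad t\in\mathbb Z .
\end{equation}
In dimension one, power tails are produced either by the multiplier (Kesten \cite{K}, Goldie \cite{Go}) or by the additive term (Grey \cite{Gr}). The multivariate theorems of Kesten's type require the matrices to mix the coordinates, see \cite{BDM}, and so they exclude triangular matrices.

Suppose that $\bA$ is $2\times2$ and upper triangular, and let $\alpha_1,\alpha_2$ be the tail indices of the two univariate equations on the diagonal. Damek and Matsui \cite{DM} showed that
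\begin{equation}\label{goal}
\P(\pm W_1>x)\sim c_\pm\,x^{-\min(\alpha_1,\alpha_2)}\ell(x)
\end{equation}
with $\ell$ slowly varying. Positive coefficients with different indices had been treated in \cite{DMS} and, in any dimension, in \cite{MS}. The difficult case is that of equal Kesten indices $\alpha_1=\alpha_2=\alpha$, where $\ell(x)=(\log x)^\beta$. If the diagonal entries coincide, then $\beta=\alpha$ or $\alpha/2$, as Damek and Zienkiewicz \cite{DZ} first found for a positive diagonal. The main theorem of \cite{DM}, Theorem \ref{T3} below, concerns different diagonal entries and gives $\beta=1$. A logarithm of this kind also occurs in \cite{DK}, but there the additive terms are independent.

The proof in \cite{DM} cuts the series for $W_1$ around a critical time, with accuracy $\sqrt{\log x\log\log x}$, and uses Petrov's large deviation theorem near the cut. It then divides the main part into a growing number of long and short blocks and proves a single jump principle for them. We use only the $n$-fold iterate of \eqref{sre},
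\[
W_1=P_nW_1'+T_n,\qquad n=\lfloor s\log x\rfloor,
\]
where $P_n$ is a product of diagonal entries and $W_1'$ is a copy of $W_1$. For small $s$ the tail of $T_n$ follows from that of $W_2$ and Markov's inequality. The term $P_nW_1'$ is not negligible, but it need not be decomposed. By the law of large numbers, it reproduces the unknown tail of $W_1$ multiplied by a number $q<1$. A mixed moment shows that the two terms are rarely large together. The limiting error $\Delta$ in \eqref{goal} therefore satisfies $\Delta\le q\Delta$, and so it is zero. For equal indices the only external tools are the univariate Kesten--Goldie theorem, the law of large numbers and, when $\beta=\alpha/2$, the central limit theorem.

Several ingredients come from \cite{DZ,DM}: the time scale $\log x$, Markov's inequality with an exponent just above $\alpha$, the variables $M_n$ and the change of measure \eqref{tilt}. The contribution of this note is the contraction argument, namely Lemma \ref{bound} and Section \ref{sec:main}.

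Section 2 sets up the decomposition. Section 3 states the three theorems of \cite{DM} under their original numbers, with two necessary corrections (Remarks \ref{R1} and \ref{R2}). Section 4 treats different indices. It is included for completeness, stays close to \cite{DMS,DM}, and is not used later. Equal indices are treated in Section 5, and the univariate facts are collected in Section 6.

We write $y^\pm=\max(\pm y,0)$. The relation $f(x)\sim c\,h(x)$ means $f(x)/h(x)\to c$ as $x\to\infty$, where $c=0$ is allowed. The letter $C$ stands for constants that do not depend on $x$ or $n$.

\section{Bivariate stochastic recurrence equations}

\subsection{The model}
Let
\[
\bA=\begin{pmatrix}a&b\\0&d\end{pmatrix},\qquad \bB=\begin{pmatrix}B_1\\B_2\end{pmatrix}.
\]
The five entries are real and may be dependent. Let $(\bA_k,\bB_k)_{k\ge1}$ be i.i.d.\ copies, numbered backwards in time and independent of $(\bA,\bB)$. Then
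\[
\bA_1\cdots\bA_n=\begin{pmatrix}P_n&M_n\\0&Q_n\end{pmatrix},
\qquad M_n=\sum_{i=1}^n a_1\cdots a_{i-1}\,b_i\,d_{i+1}\cdots d_n ,
\]
where $P_n=a_1\cdots a_n$, $Q_n=d_1\cdots d_n$, $P_0=Q_0=1$ and $M_0=0$.

\subsection{Stationarity}
For $p>0$ put $\lambda(p)=\max(\E|a|^p,\E|d|^p)$. The inequality $|\sum_{i\le n}z_i|^p\le n^p\sum_{i\le n}|z_i|^p$ gives
\begin{equation}\label{crude}
\E|M_n|^p\le n^{p+1}\,\E|b|^p\,\lambda(p)^{n-1}.
\end{equation}
Each theorem below involves an index $\alpha=\min(\alpha_1,\alpha_2)$. For $0<p<\alpha$ its hypotheses give $b,B_1,B_2\in L^p$ and, by Jensen's inequality, $\lambda(p)<1$. Hence $\bA_1\cdots\bA_n\to0$ exponentially fast in $L^p$, and the unique stationary law is that of $\bW=\sum_{k\ge0}\bA_1\cdots\bA_k\bB_{k+1}$. Its coordinates are $W_1=\widehat W_1+\widetilde W_1$ and $W_2$, where
\[
\widehat W_1=\sum_{k\ge0}P_kB_{1,k+1},\qquad
\widetilde W_1=\sum_{k\ge1}M_kB_{2,k+1},\qquad
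W_2=\sum_{k\ge0}Q_kB_{2,k+1}.
\]
These series converge a.s.\ and in $L^p$ for every $p<\alpha$.

\subsection{Decomposition at time $n$}
Separating the first $n$ terms of the series for $\bW$, we get
\begin{equation}\label{split}
W_1=P_nW_1'+T_n,\qquad T_n=M_nW_2'+R_n,\qquad
R_n=\sum_{k=0}^{n-1}(P_kB_{1,k+1}+M_kB_{2,k+1}).
\end{equation}
Here $(W_1',W_2')$ is a copy of $\bW$ independent of $(P_n,M_n,R_n)$.

Sums will be handled by two elementary inequalities. For any random variables $X,Y$, any $x>0$ and $0<\eps<1$,
\begin{equation}\label{one}
\P(Y>(1+\eps)x)-\P(|X|>\eps x)\le\P(X+Y>x)\le\P(Y>(1-\eps)x)+\P(|X|>\eps x).
\end{equation}
With $S(y)=\P(X>y)+\P(Y>y)$ and $J=\P(|X|>\eps x,\,|Y|>\eps x)$, we also have
\begin{equation}\label{two}
S((1+\eps)x)-2J\le\P(X+Y>x)\le S((1-\eps)x)+J .
\end{equation}
Indeed, outside the event defining $J$, one of the summands has modulus at most $\eps x$.

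The next lemma turns \eqref{split} into an upper bound for the tail.

\begin{lemma}\label{bound}
Let $\phi:(0,\infty)\to(0,\infty)$ be measurable and bounded away from zero on bounded sets, and put $\phi(\infty)=0$. Let $n=n(x)\ge1$. Suppose that, for some $q<1$ and every $u>0$,
\[
\E\,\phi(ux/|P_n|)\sim qu^{-\alpha}\phi(x)
\quad\text{and}\quad \P(|T_n|>ux)=O(\phi(x)).
\]
Then there is $H<\infty$ such that $\P(|W_1|>x)\le H\phi(x)$ for all $x>0$.
\end{lemma}

\begin{proof}
Let $p=\alpha/2$. Choose $u,r\in(0,1)$ with $qu^{-\alpha}<r$ and $u^{-p}\E|a|^p\le r$. There are $x_0$ and $C$ such that
\[
\E\,\phi(ux/|P_n|)\le r\phi(x),\qquad \P(|T_n|>(1-u)x)\le C\phi(x)\qquad\text{for }x>x_0 .
\]
Take $H\ge C/(1-r)$ so large that $H\phi\ge1$ on $(0,x_0]$. By Markov's inequality,
\begin{equation}\label{boot}
\P(|W_1|>x)\le H\phi(x)+\gamma x^{-p}\qquad\text{for all }x>0
\end{equation}
holds with $\gamma=\E|W_1|^p$. If \eqref{boot} holds with some $\gamma$, then \eqref{split} and conditioning on $P_n$ give, for $x>x_0$,
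\[
\P(|W_1|>x)\le H\,\E\,\phi(ux/|P_n|)+\gamma(ux)^{-p}\E|P_n|^p+C\phi(x)\le H\phi(x)+r\gamma x^{-p}.
\]
For $x\le x_0$ the last bound is trivial. Thus \eqref{boot} holds with $r\gamma$ in place of $\gamma$ and, by iteration, with $\gamma=0$.
\end{proof}

\section{Main results}
There are two standard sets of conditions on a pair $(A,B)$ of real random variables.

\smallskip
\noindent{\bf $\mathcal A(\alpha)$ (Kesten--Goldie).} $\E|A|^\alpha=1$, $\E|A|^\alpha\log^+|A|<\infty$, and $\log|A|$ given $A\ne0$ is non-arithmetic. Moreover, $\E|B|^\alpha<\infty$ and $\P(Az+B=z)<1$ for all $z\in\R$.

\smallskip
\noindent{\bf $\mathcal B(\alpha)$ (Grey).} $\E|A|^\alpha<1$ and $\E|A|^{\alpha+\eta}<\infty$ for some $\eta>0$. Moreover, $\P(\pm B>x)\sim\pi_\pm x^{-\alpha}\ell(x)$, where $\pi_++\pi_-=1$ and $\ell$ is slowly varying.

\smallskip
Under $\mathcal A(\alpha)$ we set $\ell=1$. If $(d,B_2)$ satisfies either condition with index $\alpha_2$ and function $\ell_2$, then Theorem \ref{uni} gives
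\begin{equation}\label{W2}
\P(\pm W_2>x)\sim c_{2,\pm}\,x^{-\alpha_2}\ell_2(x),
\end{equation}
and $c_2=c_{2,+}+c_{2,-}$ is positive. Put
\[
g(y)=c_{2,+}(y^+)^{\alpha_2}+c_{2,-}(y^-)^{\alpha_2},\qquad y\in\R .
\]
This is the constant in the right tail of $yW_2$. We begin with different indices.

\begin{theorem}\label{T1}
Let $(a,B_1)$ satisfy $\mathcal A(\alpha_1)$ or $\mathcal B(\alpha_1)$, and let $(d,B_2)$ satisfy $\mathcal A(\alpha_2)$ or $\mathcal B(\alpha_2)$, where $\alpha_1\ne\alpha_2$. Let $\alpha$, $\ell$ and $\pi_\pm$ refer to the pair with the smaller index. Assume $0<\E|b|^\alpha<\infty$. If that pair is of type $\mathcal B$, assume also $\E|b|^{\alpha+\eta}<\infty$ for some $\eta>0$. Then $\P(\pm W_1>x)\sim c_\pm x^{-\alpha}\ell(x)$ in each of the following cases.
\begin{itemize}
\item[(i)] $\alpha_1<\alpha_2$ and $\mathcal A(\alpha_1)$. Here $c_\pm$ is given by \eqref{goldie} with $(A,B,X)=(a,B_1+bW_2,W_1)$.
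\item[(ii)] $\alpha_1<\alpha_2$ and $\mathcal B(\alpha_1)$. Here $c_\pm$ is given by \eqref{grey} with $A=a$.
\item[(iii)] $\alpha_1>\alpha_2$, $\mathcal A(\alpha_2)$ and $d\ne0$ a.s. Here $c_\pm=\lim_n\E g(\pm M_n)$.
\item[(iv)] $\alpha_1>\alpha_2$ and $\mathcal B(\alpha_2)$. Here $c_\pm=\sum_{k\ge1}\big[\pi_+\E(M_k^\pm)^\alpha+\pi_-\E(M_k^\mp)^\alpha\big]$.
\end{itemize}
In {\rm(ii)--(iv)} we have $c_++c_->0$. This also holds in {\rm(i)} if all entries of $\bA,\bB$ are nonnegative, or if
\begin{equation}\label{neq}
\E\big[|a\widehat W_1+B_1|^\alpha-|a\widehat W_1|^\alpha\big]\ne
\E\big[|a\widetilde W_1+bW_2|^\alpha-|a\widetilde W_1|^\alpha\big].
\end{equation}
\end{theorem}

\begin{remark}\label{R1}
The extra moment of $b$ in (ii) and (iv) is not stated in \cite{DM}, but it cannot be omitted. Take $a=d=0$, $B_1\ge0$, $B_2\ge1$, $\ell(x)=(\log x)^{-3}$, and $b\ge0$ with $\P(b>x)\sim x^{-\alpha}(\log x)^{-2}$. Then $\E b^\alpha<\infty$, while $W_1\ge b_1$ has a tail heavier than $x^{-\alpha}\ell(x)$.
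\end{remark}

For equal indices $\alpha_1=\alpha_2=\alpha$ we make the following assumptions.
\begin{itemize}
\item[{[H1]}] $\E|a|^\alpha=\E|d|^\alpha=1$, $\E\log|a|<0$ and $\E\log|d|<0$.
\item[{[H2]}] All entries of $\bA$ and $\bB$ are in $L^{\alpha+\eta}$ for some $\eta>0$.
\item[{[H3]}] $d\ne0$ a.s., and $\log|d|$ is non-arithmetic.
\end{itemize}
By Theorem \ref{uni}, \eqref{W2} then holds with $\ell_2=1$, and $c_2>0$ unless $dz+B_2=z$ a.s.\ for some $z$. The numbers
\[
\rho_1=\E|a|^\alpha\log|a|,\qquad \rho_2=\E|d|^\alpha\log|d|
\]
are finite, and they are positive by strict convexity of $y\log y$.

\begin{theorem}\label{T2}
Assume {\rm[H1]--[H3]}, $a=d$ a.s., and $\sigma^2=\E|a|^\alpha(b/a)^2<\infty$. Put $\mu=\E|a|^\alpha(b/a)$ and let $N$ be standard normal. Then
\[
\P(\pm W_1>x)\sim
\begin{cases}
\frac12c_2\,\sigma^\alpha\rho_1^{-\alpha/2}\,\E|N|^\alpha\;x^{-\alpha}(\log x)^{\alpha/2}&\text{if }\mu=0,\\[2pt]
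g(\pm\mu)\,\rho_1^{-\alpha}\;x^{-\alpha}(\log x)^{\alpha}&\text{if }\mu\ne0 .
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{T3}
Assume {\rm[H1]--[H3]} and $\P(|a|\ne|d|)>0$. Then the finite limit
\[
c_R=\lim_{n\to\infty}(\alpha n)^{-1}\E|M_n|^\alpha
\]
exists. If $d>0$ a.s., so do the limits $c_{R,\pm}=\lim_n(\alpha n)^{-1}\E(M_n^\pm)^\alpha$. Moreover,
\[
\P(\pm W_1>x)\sim\frac{\alpha\mathcal D_\pm}{\rho_1}\,x^{-\alpha}\log x,\qquad
\mathcal D_\pm=
\begin{cases}
c_{2,\pm}c_{R,+}+c_{2,\mp}c_{R,-}&\text{if }a\ge0,\ d>0\text{ a.s.},\\
c_2c_R/2&\text{otherwise}.
\end{cases}
\]
Consequently $\P(|W_1|>x)\sim\alpha c_2c_R\rho_1^{-1}x^{-\alpha}\log x$. Suppose in addition that
\begin{itemize}
\item[{\rm[H4]}] $\log|a/d|$ given $a\neq0$ is non-arithmetic, and $\E|a|^\alpha\log^+|a/d|<\infty$.
\end{itemize}
Then $c_R>0$ if and only if
\begin{equation}\label{nondeg}
\P(az+b=dz)<1\qquad\text{for every }z\in\R .
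\end{equation}
\end{theorem}

\begin{remark}\label{R2}
The hypotheses of Theorems 3.3 and 3.4 in \cite{DM} imply those of Theorems \ref{T2} and \ref{T3}, including [H4]. In Theorem \ref{T3} we need neither their non-lattice condition on $\log|a|$ nor their condition $\E|b|^{\alpha+\eta}|d|^{-\eta}<\infty$. Condition \eqref{nondeg} appears in \cite[Lemma 5.5]{DM} but is left out of their statement that $c_R>0$. It is necessary: if $b=z(d-a)$, then $M_n=z(Q_n-P_n)$ and $c_R=0$.
\end{remark}

The moments of $M_n$ are computed by a change of measure, as in \cite{DM}. Assume [H1]--[H3] or case (iii) of Theorem \ref{T1}. Under $\P_d$, let the coefficients be i.i.d.\ with density $|d|^\alpha$ relative to their original law. Put
\[
V=a/d,\qquad U=b/d,\qquad Z_n=\sum_{i=1}^nV_1\cdots V_{i-1}U_i .
\]
Then $M_n=Q_nZ_n$, $\E_d|V|^\alpha=\E|a|^\alpha$ and $\E_d|U|^\alpha=\E|b|^\alpha$. Either $d>0$ a.s., or $g$ is even by \eqref{goldie}. In both cases $g(Q_nz)=|Q_n|^\alpha g(z)$, so
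\begin{equation}\label{tilt}
\E|M_n|^\alpha=\E_d|Z_n|^\alpha,\qquad \E g(\pm M_n)=\E_d\,g(\pm Z_n).
\end{equation}
If $d>0$ a.s., then also $\E(M_n^\pm)^\alpha=\E_d(Z_n^\pm)^\alpha$.

\section{Proof of Theorem \ref{T1}}

\noindent{\bf Case (i).}
Put $D=B_1+bW_2$, so that $W_1\stackrel d=aW_1+D$ and $\E|D|^\alpha<\infty$. By \eqref{diff}, Theorem \ref{uni}(a) applies once we check that $\E|D||aW_1|^{\alpha-1}<\infty$ when $\alpha>1$. By independence this expectation is at most
\[
\E|B_1||a|^{\alpha-1}\cdot\E|W_1|^{\alpha-1}+\E|b||a|^{\alpha-1}\cdot\E|W_2||W_1|^{\alpha-1}.
\]
All factors are finite by H\"older's inequality. For the last one, take $r\in(\alpha,\alpha_2)$ and note that $W_2\in L^r$ and $(\alpha-1)r/(r-1)<\alpha$.

If all entries are nonnegative, then $W_1\ge\widehat W_1\ge0$, and $c_+>0$ by Theorem \ref{uni}(b). In general, the argument above also applies to $\widehat W_1$ (set $b=0$) and to $\widetilde W_1$ (set $B_1=0$). If $c_++c_-=0$, then $|\widehat W_1|$ and $|\widetilde W_1|$ have the same tail constant by \eqref{one}. By \eqref{goldie}, this contradicts \eqref{neq}.

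\medskip
\noindent{\bf Case (ii).}
For some $p>\alpha$ we have $\lambda(p)<1$ and $b,B_2\in L^p$. Then $\widetilde W_1\in L^p$ by \eqref{crude}. The claim follows from \eqref{one} and Theorem \ref{uni}(c) for $\widehat W_1$.

\medskip
\noindent{\bf Cases (iii) and (iv).}
Let $\phi(x)=\P(|W_2|>x)/c_2\sim x^{-\alpha}\ell(x)$. We first show that, for fixed $n$,
\begin{equation}\label{fixed}
\P(\pm T_n>x)\sim t_{n,\pm}\,\phi(x),\qquad\text{where }\lim_{n\to\infty}t_{n,\pm}=c_\pm .
\end{equation}

In case (iii), $R_n\in L^\alpha$, so Breiman's lemma (Theorem \ref{uni}(d)) and \eqref{one} give $t_{n,\pm}=\E g(\pm M_n)$. Since $\E_d|V|^\alpha<1$, the sums $Z_n$ converge in $L^\alpha(\P_d)$ to some $Z$. By \eqref{tilt}, $t_{n,\pm}\to\E_d\,g(\pm Z)$. We have $Z=U_1+V_1Z'$ with $Z'\stackrel d=Z$, and $U$ is not a.s.\ zero. Hence $c_++c_-=c_2\E_d|Z|^\alpha>0$.

In case (iv), the terms $P_kB_{1,k+1}$ of $T_n$ have a moment of order greater than $\alpha$ and can be discarded. Add the other terms $M_1B_{2,2},\dots,M_{n-1}B_{2,n},M_nW_2'$ one at a time. Each is of the form $M\xi$, where $\xi$ is independent of the pair formed by $M$ and the sum $X$ of the earlier terms. For $x>K/\eps$,
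\[
\P(|X|>\eps x,\,|M\xi|>\eps x)\le\P\big(|M|\mathbf 1_{\{|X|>K\}}|\xi|>\eps x\big).
\]
Applying Breiman's lemma and letting $K\to\infty$, we see that the left side is $o(\phi(x))$. So the tail constants add, by \eqref{two}. Thus $t_{n,\pm}$ is the sum of $\E g(\pm M_n)$ and the first $n-1$ terms of the series in (iv). As $\lambda(\alpha)<1$, \eqref{fixed} follows from \eqref{crude}. Also $c_++c_-\ge\E|b|^\alpha>0$.

In both cases put $q=\E|a|^\alpha<1$. For fixed $n$, Breiman's lemma gives
\[
\E\,\phi(ux/|P_n|)=\P(|P_nW_2'|>ux)/c_2\sim q^nu^{-\alpha}\phi(x).
\]
Lemma \ref{bound} with $n=1$ yields $\P(|W_1|>x)\le H\phi(x)$. Therefore, for every $n$,
\[
\limsup_{x\to\infty}\P(|P_nW_1'|>\eps x)/\phi(x)\le H\eps^{-\alpha}q^n.
\]
Apply \eqref{one} to \eqref{split}, use \eqref{fixed}, and let $n\to\infty$ and then $\eps\to0$. \qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}
Define
\[
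(\beta,\kappa_\pm)=
\begin{cases}
(\alpha/2,\ \tfrac12c_2\sigma^\alpha\E|N|^\alpha)&\text{in Theorem \ref{T2} with }\mu=0,\\
(\alpha,\ g(\pm\mu))&\text{in Theorem \ref{T2} with }\mu\ne0,\\
(1,\ \alpha\mathcal D_\pm)&\text{in Theorem \ref{T3}},
\end{cases}
\]
and let $\phi(x)=x^{-\alpha}(1+\log^+x)^\beta$. In this notation both theorems assert that
\begin{equation}\label{claim}
\P(\pm W_1>x)\sim\kappa_\pm\rho_1^{-\beta}\phi(x).
\end{equation}

\subsection{Moments of $M_n$}

\begin{lemma}\label{moments}
The statements of Theorem \ref{T3} about $c_R$ and $c_{R,\pm}$ hold. In all three cases, $\E|M_n|^\alpha=O(n^\beta)$ and $n^{-\beta}\E g(\pm M_n)\to\kappa_\pm$.
\end{lemma}

\begin{proof}
We use \eqref{tilt}. If $a=d$, then under $\P_d$ the sum $Z_n=U_1+\dots+U_n$ is a random walk with $\E_dU=\mu$ and $\E_dU^2=\sigma^2$. Its steps have a finite moment of order $r=\max(\alpha,2)$. For such a walk, $|Z_n/n|^r$ is uniformly integrable, and so is $|Z_n/\sqrt n|^r$ if $\mu=0$ \cite[Chapter 1, Theorems 4.1 and 4.2]{Gu}. The claims follow from $Z_n/n\to\mu$ and, if $\mu=0$, from $Z_n/\sqrt n\Rightarrow\sigma N$.

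In Theorem \ref{T3} we have $\E_d|V|^\alpha=1$ and $\P_d(|V|=1)<1$. Lemma \ref{cesaro} shows that $c_R$ exists and that
\[
\alpha c_R=\E_d\big[|VZ+U|^\alpha-|VZ|^\alpha\big],\qquad Z=\lim_n Z_n .
\]
If $d>0$ a.s., it also shows that $c_{R,\pm}$ exist, and that they equal $c_R/2$ when $\P(a<0)>0$. If $\P(d<0)>0$, then $g(y)=c_2|y|^\alpha/2$. In every case $n^{-1}\E g(\pm M_n)\to\alpha\mathcal D_\pm$.

Under [H4], Theorem \ref{uni}(a,b) applies to $(V,U,Z)$ under $\P_d$. By \eqref{goldie}, $c_R$ is a positive multiple of the tail constant of $|Z|$. So $c_R>0$ if and only if $\P_d(Vz+U=z)<1$ for all $z$, which is \eqref{nondeg}.
\end{proof}

\subsection{The two parts of the decomposition}
From now on,
\[
0<s<1/\max(\rho_1,\rho_2),\qquad n=\lfloor s\log x\rfloor,\qquad q=(1-s\rho_1)^\beta<1 .
\]
Limits are taken as $x\to\infty$, with $s$ and $u>0$ fixed.

\begin{lemma}\label{head}
$\P(|R_n|>ux)=o(x^{-\alpha})$ and $\P(\pm T_n>ux)\sim u^{-\alpha}s^\beta\kappa_\pm\,\phi(x)$.
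\end{lemma}

\begin{proof}
As $\delta\downarrow0$ we have $\log\lambda(\alpha+\delta)=\delta\max(\rho_1,\rho_2)+o(\delta)$. So we can fix $\delta\in(0,\eta)$ such that $p=\alpha+\delta$ satisfies $0\le s\log\lambda(p)<\delta$. By \eqref{crude}, and because $R_n$ has $2n$ terms,
\begin{equation}\label{high}
\E|M_n|^p+\E|R_n|^p\le Cn^{2p+2}\lambda(p)^n=o(x^\delta).
\end{equation}
Markov's inequality gives the first claim.

The function $\P(yW_2>1)-g(y)$ is $o(|y|^\alpha)$ as $y\to0$ by \eqref{W2}, and its modulus is at most $1+c_2|y|^\alpha$. Hence for every $\eps>0$ there is $C_\eps$ such that
\[
|\P(yW_2>1)-g(y)|\le\eps|y|^\alpha+C_\eps|y|^p\qquad\text{for all }y\in\R .
\]
Put $y=\pm M_n/(ux)$ and take expectations. By \eqref{high},
\[
\big|\P(\pm M_nW_2'>ux)-(ux)^{-\alpha}\E g(\pm M_n)\big|\le\eps(ux)^{-\alpha}\E|M_n|^\alpha+o(x^{-\alpha}).
\]
Since $\eps$ is arbitrary, Lemma \ref{moments} gives $\P(\pm M_nW_2'>ux)\sim u^{-\alpha}s^\beta\kappa_\pm\phi(x)$ for every $u>0$. By \eqref{one} and the first claim, adding $R_n$ does not change this.
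\end{proof}

\begin{lemma}\label{shift}
$\E\big|\phi(ux/|P_n|)/\phi(x)-qu^{-\alpha}|P_n|^\alpha\big|\to0$. In particular, $\E\,\phi(ux/|P_n|)\sim qu^{-\alpha}\phi(x)$.
\end{lemma}

\begin{proof}
Define $\P_a$ like $\P_d$, with the density $|a|^\alpha$. The first expectation equals $u^{-\alpha}\E_a|L^\beta-q|$, where
\[
L=\frac{1+(\log u+\log x-\log|P_n|)^+}{1+\log x}.
\]
Under $\P_a$ the variables $\log|a_k|$ are i.i.d.\ with mean $\rho_1$, and by [H2] they have all moments. By the law of large numbers, $n^{-1}\log|P_n|\to\rho_1$ in $L^r(\P_a)$ for every finite $r$. Hence $L\to1-s\rho_1$ in the same sense, which proves the claim.
\end{proof}

These two lemmas are the hypotheses of Lemma \ref{bound}. Applying it with any one value of $s$, we get $H$ such that $\P(|W_1|>y)\le H\phi(y)$ for all $y>0$. Now let $s$ be any admissible value, and let $F=F_x$ be events determined by $(P_n,M_n)$. Conditioning on $(P_n,M_n)$ and using Lemma \ref{shift}, we obtain
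\begin{equation}\label{rest}
\P(|P_nW_1'|>\eps x,\ F)\le H\,\E\big[\phi(\eps x/|P_n|);F\big]
=H\phi(x)\big(q\eps^{-\alpha}\E[|P_n|^\alpha;F]+o(1)\big).
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
Apply \eqref{one} to \eqref{split}. Use Lemma \ref{head}, and use \eqref{rest} with $F$ the whole space. It follows that all limit points of $\P(\pm W_1>x)/\phi(x)$ lie between
\[
(1+\eps)^{-\alpha}s^\beta\kappa_\pm-Hq\eps^{-\alpha}
\qquad\text{and}\qquad
(1-\eps)^{-\alpha}s^\beta\kappa_\pm+Hq\eps^{-\alpha}.
\]
Here $\rho_1=\rho_2$, so we may let $s\uparrow1/\rho_1$, and then $q\to0$. Letting $\eps\to0$ afterwards gives \eqref{claim}. \qed

\subsection{Proof of Theorem \ref{T3}}\label{sec:main}
Now $\beta=1$ and $q=1-s\rho_1$, and $s$ stays fixed.

\medskip
\noindent{\bf Step 1. The two parts are rarely large together.} We show that for every $\eps>0$,
\begin{equation}\label{joint}
\P(|P_nW_1'|>\eps x,\ |T_n|>\eps x)=o(\phi(x)).
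\end{equation}
Let $p=\min(1,\alpha/2)$. We have $|a|^{\alpha-p}|d|^p\le(1-\frac p\alpha)|a|^\alpha+\frac p\alpha|d|^\alpha$, with strict inequality when $|a|\ne|d|$. Hence
\[
\theta=\E|a|^{\alpha-p}|d|^p<1 .
\]
Fix $K>0$ and let $F=\{|M_n|>K|P_n|\}$. By subadditivity of $y\mapsto y^p$ and independence,
\[
\E[|P_n|^\alpha;F]\le K^{-p}\,\E|P_n|^{\alpha-p}|M_n|^p
\le K^{-p}\,\E\big[|a|^{\alpha-p}|b|^p\big]\sum_{i=1}^n\theta^{n-i}\le CK^{-p},
\]
where $C$ does not depend on $K$. So, by \eqref{rest}, $F$ contributes at most $(CH\eps^{-\alpha}K^{-p}+o(1))\phi(x)$ to the probability in \eqref{joint}.

Outside $F$ we have $|T_n|\le K|P_nW_2'|+|R_n|$. The complement of $F$ therefore contributes at most
\[
\P(K|P_nW_2'|>\eps x/2)+\P(|R_n|>\eps x/2)=O(x^{-\alpha})=o(\phi(x)).
\]
Here we used $\sup_{y>0}y^\alpha\P(|W_2|>y)<\infty$, $\E|P_n|^\alpha=1$ and Lemma \ref{head}. Letting $K\to\infty$ proves \eqref{joint}.

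\medskip
\noindent{\bf Step 2. The error contracts.} Put $k_\pm=\kappa_\pm/\rho_1$ and
\[
\Delta=\max_\pm\ \limsup_{x\to\infty}\big|\P(\pm W_1>x)/\phi(x)-k_\pm\big| .
\]
This is finite because $\P(|W_1|>x)\le H\phi(x)$. Given $\Delta'>\Delta$, there is $C$ such that
\[
|\P(\pm W_1>y)-k_\pm\phi(y)|\le\Delta'\phi(y)+Cy^{-\alpha}\qquad\text{for all }y>0 .
\]
Put $y=ux/|P_n|$ and take expectations. By the definition of $\mathcal D_\pm$, either $P_n\ge0$ a.s.\ or $k_+=k_-$. In both cases we get
\[
\big|\P(\pm P_nW_1'>ux)-k_\pm\E\,\phi(ux/|P_n|)\big|\le\Delta'\,\E\,\phi(ux/|P_n|)+C(ux)^{-\alpha}.
\]
Since $qk_\pm+s\kappa_\pm=k_\pm$, Lemmas \ref{head} and \ref{shift} now give
\[
\limsup_{x\to\infty}\left|\frac{\P(\pm P_nW_1'>ux)+\P(\pm T_n>ux)}{\phi(x)}-u^{-\alpha}k_\pm\right|\le u^{-\alpha}q\Delta' .
\]
Insert this, with $u=1+\eps$ and $u=1-\eps$, into \eqref{two}, and use \eqref{joint}. All limit points of $\P(\pm W_1>x)/\phi(x)$ then lie between
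\[
(1+\eps)^{-\alpha}(k_\pm-q\Delta')\qquad\text{and}\qquad(1-\eps)^{-\alpha}(k_\pm+q\Delta').
\]
Letting $\eps\to0$ and $\Delta'\downarrow\Delta$, we obtain $\Delta\le q\Delta$. Hence $\Delta=0$, which is \eqref{claim}. \qed

\section{The univariate SRE}
We quote four classical results. Only (a) and (b) are used for equal indices.

\begin{theorem}\label{uni}
{\rm(a) \cite[Theorem 2.3, Lemma 9.4]{Go}.}
Let $\E|A|^\alpha=1$ and $\E|A|^\alpha\log^+|A|<\infty$, and let $\log|A|$ given $A\ne0$ be non-arithmetic. Let $X$ be independent of $A$, with $X\stackrel d=AX+B$. Suppose that both variables $G_\pm=((AX+B)^\pm)^\alpha-((AX)^\pm)^\alpha$ are integrable. Then $\P(\pm X>x)\sim c_\pm x^{-\alpha}$, where, with $\rho=\E|A|^\alpha\log|A|>0$,
\begin{equation}\label{goldie}
c_\pm=
\begin{cases}
(\alpha\rho)^{-1}\E G_\pm&\text{if }A\ge0\text{ a.s.},\\
(2\alpha\rho)^{-1}\E(G_++G_-)&\text{otherwise}.
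\end{cases}
\end{equation}

{\rm(b) \cite{K}, \cite[Theorem 4.1]{Go}.}
If in {\rm(a)} $X$ is independent of $(A,B)$ and $\E|B|^\alpha<\infty$, then $G_\pm$ are automatically integrable. In this case $c_++c_->0$ if and only if $\P(Az+B=z)<1$ for all $z\in\R$.

{\rm(c) \cite{Gr}.}
Assume $\mathcal B(\alpha)$, and let $X\stackrel d=AX+B$ with $X$ independent of $(A,B)$. Then $\P(\pm X>x)\sim c_\pm x^{-\alpha}\ell(x)$, where
\begin{equation}\label{grey}
c_\pm=\frac12\left(\frac1{1-\E|A|^\alpha}\pm\frac{\pi_+-\pi_-}{1-\E(A^+)^\alpha+\E(A^-)^\alpha}\right).
\end{equation}

{\rm(d) \cite{Br}, \cite[Appendix B]{BDM}.}
Let $\P(\pm\xi>x)\sim c_\pm x^{-\alpha}\ell(x)$, with $\ell$ slowly varying and $c_++c_->0$. Let $M$ be independent of $\xi$. Suppose that $M\in L^{\alpha+\eta}$ for some $\eta>0$, or that $\ell=1$ and $M\in L^\alpha$. Then
\[
\P(M\xi>x)\sim\big(c_+\E(M^+)^\alpha+c_-\E(M^-)^\alpha\big)x^{-\alpha}\ell(x).
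\]
\end{theorem}

It remains to prove the moment formula used in Lemma \ref{moments}. As a formula for the constants \eqref{goldie}, it is found in \cite{BDZ} for nonnegative multipliers and in \cite[Theorem 6.2]{DM} for signed ones. A telescoping argument suffices. We claim no novelty for it; compare the computation of constants for positive recursions in \cite{BJMW}.

Let $f(z)$ be $|z|^\alpha$, $|z|^\alpha\operatorname{sgn}z$ or $(z^\pm)^\alpha$. Subadditivity for $\alpha\le1$, and the mean value theorem for $\alpha>1$, give
\begin{equation}\label{diff}
|f(y+u)-f(y)|\le
\begin{cases}
2|u|^\alpha&\text{if }\alpha\le1,\\
C(|u|^\alpha+|u||y|^{\alpha-1})&\text{if }\alpha>1 .
\end{cases}
\end{equation}

\begin{lemma}\label{cesaro}
Let $(V,U),(V_1,U_1),\dots$ be i.i.d., with $\E|V|^\alpha=1$, $\P(|V|=1)<1$ and $\E|U|^\alpha<\infty$. Then $Z_n=\sum_{i=1}^nV_1\cdots V_{i-1}U_i$ converges a.s.\ to some $Z$, and
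\[
n^{-1}\E|Z_n|^\alpha\to m=\E\big[|VZ+U|^\alpha-|VZ|^\alpha\big]<\infty .
\]
The sequences $n^{-1}\E(Z_n^\pm)^\alpha$ also converge. If $\P(V<0)>0$, both limits equal $m/2$.
\end{lemma}

\begin{proof}
For $0<p<\alpha$ we have $\E|V|^p<1$, so $Z^*=\sum_i|V_1\cdots V_{i-1}U_i|$ is in $L^p$. In particular $Z_n$ converges a.s. Let $f(z)$ be $|z|^\alpha$ or $|z|^\alpha\operatorname{sgn}z$, and put $r=\E f(V)\in[-1,1]$. Since $f$ is multiplicative and $Z_{n+1}\stackrel d=VZ_n+U$,
\[
\E f(Z_{n+1})-r\,\E f(Z_n)=\E[f(VZ_n+U)-f(VZ_n)]\to m_f:=\E[f(VZ+U)-f(VZ)].
\]
The convergence is dominated, by \eqref{diff}: we have $|Z_n|\le Z^*$ and, if $\alpha>1$, $\E|U||V|^{\alpha-1}\cdot\E(Z^*)^{\alpha-1}<\infty$.

If $r=1$, summation gives $n^{-1}\E f(Z_n)\to m_f$. If $r<1$, then $e_n=\E f(Z_n)-m_f/(1-r)$ satisfies $e_{n+1}=re_n+o(1)$. Thus $|e_{n+1}|\le|e_n|+o(1)$, and $n^{-1}\E f(Z_n)\to0$. The case $r<1$ occurs exactly when $f$ is odd and $\P(V<0)>0$. Since $(z^\pm)^\alpha=\frac12(|z|^\alpha\pm|z|^\alpha\operatorname{sgn}z)$, all claims follow.
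\end{proof}

\end{document}
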